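\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tu}{\widetilde{u}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{\textbf{Liouville theorems and continuity of the speed for degenerate parabolic Monge-Amp\`ere equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth convex solution of $-u_t\det D^2u=1$ in $\R^n\times(-\infty,0]$ with bounded $u_t$ is a quadratic polynomial in $x$ plus a multiple of $t$. This removes the assumption that $u_t$ stays away from zero from the theorem of Guti\'errez and Huang \cite{GH}. A small power growth of $u_t$ and any positive power of the determinant are allowed, and there is a version in exterior domains. These results follow from an affine invariant H\"older estimate for $u_t$ which remains valid where the equation degenerates. The same estimate shows that, in every dimension, the Gauss curvature of an arbitrary convex body moving by a power of its Gauss curvature becomes H\"older continuous instantly.
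\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1998, Guti\'errez and Huang \cite{GH} found a parabolic counterpart of the theorem of J\"orgens \cite{Jorgens}, Calabi \cite{Calabi} and Pogorelov \cite{Pogorelov}. It concerns the case $p=1$, introduced by Krylov, of the equation
\begin{equation}\label{eq-u}
-u_t\,(\det D^2u)^p=1,\qquad p>0.
\end{equation}
The Legendre transform in the space variables turns (\ref{eq-u}) into
\begin{equation}\label{eq-w}
u_t=(\det D^2u)^p,
\end{equation}
the model equation for the flow of a convex hypersurface by the $p$-th power of its Gauss curvature. Their result is the following.

\begin{theorem}[\cite{GH}]\label{thm-GH}
Let $u\in C^{4,2}(\R^n\times(-\infty,0])$ be convex in $x$ and solve (\ref{eq-u}) with $p=1$. If
\begin{equation}\label{two-sided}
0<m_1\leq |u_t|\leq m_2<\infty,
\end{equation}
then $u=P(x)+ct$ for a quadratic polynomial $P$ and a constant $c$.
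\end{theorem}

Our purpose is to remove the lower bound in (\ref{two-sided}). Theorem \ref{thm-GH} has been extended to other equations, among them (\ref{eq-w}) with $p=\frac1n$, by Xiong and Bao \cite{XB}, to right hand sides that are constant outside a compact set by Zhang, Bao and Wang \cite{ZBW}, and to periodic data by Zhang and Bao \cite{ZB}. These extensions keep two-sided bounds, under which every time slice has a Monge-Amp\`ere measure comparable to Lebesgue measure. Some assumption is necessary, see An, Bao and Liu \cite{ABL} for nonquadratic solutions with unbounded $u_t$. To our knowledge it has remained open whether boundedness of $u_t$, the natural hypothesis for a Liouville theorem, is enough.

The difficulty is that the equations degenerate where $u_t$ tends to zero. The same degeneracy governs the Gauss curvature flow of nonsmooth bodies. Smooth strictly convex bodies stay smooth until they shrink to a point, by Tso \cite{Tso} and Chow \cite{Chow}. For an arbitrary convex body the curvature is bounded at positive times, and the solution is smooth if $p\leq\frac1n$, but for $p>\frac1n$ flat sides persist; see Hamilton \cite{Hamilton} and Andrews \cite{Andrews2}. Andrews \cite{Andrews1} proved $C^{1,1}$ regularity for $n=2$, $p=1$. Daskalopoulos and Savin \cite{DS} proved $C^{1,\alpha}$ regularity in space for $p(n-2)<1$, and for all $p$ at points that have moved. Much more is known for flat sides satisfying a nondegeneracy condition, see \cite{DH,DL,HWZ}. These results do not give the continuity of the curvature for general initial data when $p>\frac1n$.

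First, we consider ancient solutions. Throughout the paper $n\geq1$ and $p>0$ are arbitrary.

\begin{theorem}[Liouville Theorem]\label{thm-Liouville}
There exists $\varepsilon_0=\varepsilon_0(n,p)>0$ with the following property. Let $u$ be a smooth solution of (\ref{eq-u}) or of (\ref{eq-w}) in $\R^n\times(-\infty,0]$ with $D^2u>0$, and suppose that
\begin{equation}\label{growth}
|u_t(x,t)|\leq C_0(1+|x|+|t|)^{\varepsilon_0}
\end{equation}
for some constant $C_0$. Then $u=P(x)+ct$ for a quadratic polynomial $P$ and a constant $c$.
\end{theorem}

\begin{theorem}[Exterior Liouville Theorem]\label{thm-exterior}
Let $u$ be a smooth solution of (\ref{eq-u}) in the complement of a compact subset of $\R^n\times(-\infty,0]$, with $D^2u>0$ and $u_t$ bounded. Then there exist a quadratic polynomial $P$ and constants $c<0$ and $T_0,C,\kappa>0$ such that $u=P(x)+ct$ for $t\leq-T_0$, and
\[
|u(x,t)-P(x)-ct|\leq Ce^{-\kappa|x|^2}\quad\text{for all }t\leq0\text{ and }|x|\geq C.
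\]
\end{theorem}

\begin{remark}\label{example}
The upper bound in (\ref{two-sided}) cannot be removed, even if the lower bound is kept. The function $w(\xi,t)=\frac12|\xi|^2+t+e^{\xi_1+t}$ solves (\ref{eq-w}) with $p=1$. Its Legendre transform $u$ is a nonquadratic entire solution of (\ref{eq-u}), with $-u_t=1+e^{\xi_1+t}$ at the points where $x_1=\xi_1+e^{\xi_1+t}$. Hence $1<-u_t\leq2+|x_1|$ for $t\leq0$, and so $\varepsilon_0(n,1)<1$. Our exponent comes from a compactness argument, and we do not determine its best value.
\end{remark}

Second, we state the interior estimate behind these theorems. Let $g$ be a smooth positive function on $\R^n$ and consider
\begin{equation}\label{eq-g}
-u_t\,(\det D^2u)^p=g(x)\quad\text{in}\quad\Omega\times[-T,0],
\end{equation}
where $\Omega\subset\R^n$ is open and convex. We call a smooth solution \emph{admissible} if $D^2u>0$ and, for each $t$, $|Du(x,t)|\to\infty$ as $x$ tends to a point of $\partial\Omega$. The last condition is empty for $\Omega=\R^n$. Given $x_0\in\Omega$, $M>0$ and $0<\sigma\leq1$, let
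\begin{equation}\label{def-N}
N_\sigma(M,T):=\big\{(x,t)\in\Omega\times[-\sigma T,0]:\ (x-x_0)\cdot\big(Du(x,t)-Du(x_0,0)\big)\leq\sigma MT\big\}.
\end{equation}
These sets are preserved by affine changes of $x$ and by the Legendre transform.

\begin{theorem}[H\"older Estimate of Speed]\label{thm-Holder}
Let $u$ be an admissible solution of (\ref{eq-g}) with
\[
-u_t\leq M\quad\text{in}\quad N_1(M,T).
\]
Assume that $N_1(M,T)\subset B\times[-T,0]$ for a ball $B$ of radius $\varrho$, and that $\varrho^k|D^k\log g|\leq L$ in $B$ for $k=1,2,3$. Then there exist $\alpha\in(0,1)$ and $C$, depending only on $n,p,L$, such that
\[
|u_t(x,t)-u_t(x_0,0)|\leq CM\sigma^\alpha\quad\text{for }(x,t)\in N_\sigma(M,T),\quad0<\sigma\leq1.
\]
\end{theorem}

The constants do not depend on a lower bound for $-u_t$, on a modulus of convexity, or on the shape of $N_1(M,T)$.

Next, we apply this estimate to convex bodies $\mathcal{K}_t\subset\R^{n+1}$ whose boundaries move by
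\begin{equation}\label{GCF}
\partial_tX=-K^p\nu,
\end{equation}
where $K$ is the Gauss curvature and $\nu$ is the outer unit normal.

\begin{theorem}\label{thm-GCF}
Let $\mathcal{K}_t$, $0\leq t\leq T$, be a smooth solution of (\ref{GCF}) with $K>0$ and $B_r\subset\mathcal{K}_t\subset B_R$, and let $0<t_0<T$. Then for $t,t'\in[t_0,T]$, $X\in\partial\mathcal{K}_t$ and $X'\in\partial\mathcal{K}_{t'}$, with normals $\nu,\nu'$ and curvatures $K,K'$,
\[
|K^p\nu-(K')^p\nu'|\leq C\big(|X-X'|\,|\nu-\nu'|+|t-t'|\big)^\alpha,
\]
where $\alpha=\alpha(n,p,R/r)>0$ and $C=C(n,p,r,R,t_0)$.
\end{theorem}

An arbitrary convex body with interior points is the limit of an increasing sequence of smooth bodies with $K>0$. Their flows increase to the \emph{generalized solution} of (\ref{GCF}), see \cite{Andrews2}. It is defined up to the supremum $T^*$ of their extinction times.

\begin{corollary}\label{cor-GCF}
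Let $\mathcal{K}_t$ be a generalized solution of (\ref{GCF}) and let $0<t_0<T<T^*$. Then the support function of $\mathcal{K}_t$ has a H\"older continuous time derivative on $\mathbb{S}^n\times[t_0,T]$. Moreover, the Gauss curvature measure of $\mathcal{K}_t$ has a density with respect to the area of $\partial\mathcal{K}_t$ which is H\"older continuous in $(X,t)$ for $t\in[t_0,T]$.
\end{corollary}

This is an analogue of the H\"older continuity theorem of Caffarelli and Friedman \cite{CF} for the porous medium equation.

Our method adapts an idea from the work of Bao and Liu \cite{BL} on Lagrangian mean curvature equations, which builds on Li, Li and Yuan \cite{LLY} and on McGonagle, Song and Yuan \cite{MSY}. One adds a quadratic function and takes the Legendre transform, so that the Hessian becomes bounded without any growth condition. One then identifies a limit by a Liouville theorem, and excludes degenerate limits by a ``strip argument'': they would confine the whole space to a strip. Limits of the same transform are combined with Savin's theorem \cite{Savin} in the recent work \cite{QYZZ} on Hessian quotient equations. In these papers the transformed equation is uniformly elliptic, which is not the case here. We compensate by taking the limit at points where the speed is almost maximal, and then sending $t\to-\infty$. The resulting function and its Legendre transform both have nondegenerate Monge-Amp\`ere measures, and this forces the function to be finite everywhere. The final iteration has the form of the alternative in DiBenedetto's method of intrinsic scaling \cite{DiB}.

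The paper is arranged as follows. Section \ref{sec-Legendre} contains the facts on the Legendre transform, and Section \ref{sec-linear} treats solutions near a nondegenerate one. In Section \ref{sec-Hessian} we prove the main compactness statement. Theorem \ref{thm-Holder} is proved in Section \ref{sec-Holder}, Theorems \ref{thm-Liouville} and \ref{thm-exterior} in Section \ref{sec-Liouville}, and the results on the Gauss curvature flow in Section \ref{sec-GCF}.

\section{Legendre Transform}\label{sec-Legendre}

In this section, we fix notation and give a criterion for a convex function to be finite everywhere. We write $Q_r=B_r\times(-r^2,0]$ and $\rho=-u_t$, and we use operator norms for matrices and higher derivatives.

Let $u$ be admissible, and extend $u(\cdot,t)$ to a lower semicontinuous convex function that equals $+\infty$ outside $\overline\Omega$. Let $w(\xi,t)=u^*(\xi,t)=\sup_x(x\cdot\xi-u(x,t))$. By \cite[Theorem 26.5]{Rock}, $Du(\cdot,t)$ maps $\Omega$ diffeomorphically onto the interior of $\dom w(\cdot,t)$. There $w$ is smooth, and at $\xi=Du(x,t)$,
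\begin{equation}\label{dual}
Dw=x,\qquad D^2w=(D^2u)^{-1},\qquad w_t=\rho=g(Dw)(\det D^2w)^p.
\end{equation}
In the same way, $v=(u+\frac12|x|^2)^*$ is smooth on all of $\R^n\times[-T,0]$, and at $y=x+Du(x,t)$,
\begin{equation}\label{Lewy}
Dv=x,\qquad 0<D^2v=(I+D^2u)^{-1}<I,\qquad v_t=\rho.
\end{equation}

We use two facts on epi-convergence of proper lower semicontinuous convex functions \cite[Theorems 7.17 and 11.34]{RW}. It is preserved by the Legendre transform, and it implies locally uniform convergence in the interior of the domain of the limit.

We also use three facts on convex solutions of $\det D^2U=f$ with $f$ positive and continuous. Viscosity and Alexandrov solutions coincide \cite{Gutierrez}. Strictly convex solutions are $C^2$ if $f$ is H\"older continuous \cite{Caffarelli1}. Entire solutions are quadratic polynomials if $f$ is constant; this is the J\"orgens-Calabi-Pogorelov theorem in the form of \cite[Theorem 1.1]{CL}.

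The proof of the next lemma is Caffarelli's balancing argument for sections \cite{Caffarelli2}. The hypothesis on $U^*$ lets us apply it to sections that reach the boundary of the domain.

\begin{lemma}\label{lem-entire}
Let $U:\R^n\to[0,\infty]$ be convex and lower semicontinuous with bounded sublevel sets, and let $E$ be the interior of $\dom U$. Assume that $0\in E$, $U(0)=0$, and
\begin{enumerate}
\item[(i)] $0<\lambda_0\leq\det D^2U\leq\lambda_1$ in $E$ in the Alexandrov sense;
\item[(ii)] $D^2U^*>0$ almost everywhere in the interior of $\dom U^*$.
\end{enumerate}
Then $E=\R^n$.
\end{lemma}

\begin{proof}
Suppose that $U^*$ is twice differentiable at $\xi$ with $D^2U^*(\xi)>0$, and let $x=DU^*(\xi)$. By convexity, $U^*(\xi')-x\cdot\xi'$ grows at least linearly in $|\xi'|$. Hence $U=U^{**}$ is finite near $x$. Thus, by (ii), almost every subgradient of $U$ is attained only at a point of $E$, and (i) gives
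\begin{equation}\label{no-mass}
|\partial U(S)|\leq\lambda_1|S|\quad\text{for every compact }S\subset\R^n.
\end{equation}

Below, $c$ and $C$ depend only on $n,\lambda_0,\lambda_1$. Fix $x\in E$ and $h>2U(x)$, and let $S=\{U\leq h\}$. By John's lemma, after a volume preserving affine map $S$ lies between concentric balls of radii $r$ and $nr$. On the ball of radius $r/2$ we have $|DU|\leq2h/r$, so $\lambda_0(r/2)^n\leq(2h/r)^n$. Therefore $|S|^2\leq Ch^n$.

Let $S'=\{\xi:\xi\cdot(y-x)\leq h/2\text{ for all }y\in S\}$. For $\xi\in S'$, the convex function $U(y)-\xi\cdot(y-x)$ is less than $h/2$ at $x$ and at least $h/2$ on $\{U=h\}$. Every segment from $x$ to a point of $\dom U\setminus S$ meets $\{U=h\}$, so this function attains its minimum over $\R^n$ in $S$. Hence $S'\subset\partial U(S)$, and by (\ref{no-mass}),
\[
|S'|\,|S|\leq\lambda_1|S|^2\leq Ch^n.
\]
The left hand side is affine invariant. Choose coordinates in which $B_1\subset S\subset \overline{B_n}$, and let $d=\operatorname{dist}(x,\partial S)$. The convex set $S'$ contains $B_{h/(4n)}$ and a vector of length $h/(2d)$. Thus $|S'||S|\geq ch^n/d$, and $d\geq c$.

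It follows, with a smaller $c$, that $x+c(x-y)\in S$ for all $y\in S$. Taking $y=0$ in the original coordinates, we get $(1+c)x\in\dom U$. Since $x\in E$ was arbitrary, $(1+c)E\subset E$, and so $E=\R^n$.
\end{proof}

\section{Analysis of Linearized Equation}\label{sec-linear}

In this section, we collect the tools that apply near a nondegenerate solution. Differentiating (\ref{eq-g}) in $t$ gives
\begin{equation}\label{linearized}
\rho_t=p\,\rho\,u^{ik}\rho_{ik},\qquad (u^{ik})=(D^2u)^{-1}.
\end{equation}
Where $|D^2u-I|\leq\frac12$ and $\log g$ is bounded, this equation is uniformly parabolic. There the Harnack inequality and the H\"older estimate of Krylov and Safonov \cite{KS} apply to its solutions.

We recall a special case of Y. Wang's parabolic version of Savin's theorem.

\begin{theorem}[Small Perturbation Theorem, \cite{Wang}]\label{thm-Wang}
Let $F(N,x)$ be continuous and nondecreasing in the symmetric matrix $N$, with $F(0,x)=0$. Suppose that for $|N|\leq1/C_1$ and $x\in B_2$ the function $F$ is $C^2$ with norm at most $C_1$, and $D_NF\geq I/C_1$. Then there exist $\mu_1,C>0$, depending only on $n$ and $C_1$, such that every solution of $z_t=F(D^2z,x)$ in $Q_2$ with $|z|\leq\mu_1$ satisfies $\|z(\cdot,t)\|_{C^{2,1/2}(B_1)}\leq C$ for $-1<t\leq0$.
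\end{theorem}

\begin{lemma}\label{lem-flat}
For every $\eta>0$ there exists $\mu=\mu(n,p,\eta)>0$ such that the following holds. If $u$ is a smooth solution of (\ref{eq-g}) in $\overline{Q_2}$ with $D^2u>0$ and
\[
\big|u-\tfrac12|x|^2+t\big|\leq\mu\ \text{ in }Q_2,\qquad\|g-1\|_{C^3(B_2)}\leq\mu,
\]
then $|D^2u-I|\leq\eta$ in $\overline{Q_1}$.
\end{lemma}

\begin{proof}
By the implicit function theorem, there is a solution of $\det D^2\phi=g^{1/p}$ in $B_2$ with $\|\phi-\frac12|x|^2\|_{C^{4,1/2}(B_2)}\leq C\mu$. Let $m=2+\max\rho$ and
\[
F(N,x)=1-\min\big\{m,\ g(x)\det(D^2\phi(x)+N)^{-p}\big\},
\]
where the minimum is understood to be $m$ if $D^2\phi+N$ is not positive definite. Then $F$ satisfies the hypotheses of Theorem \ref{thm-Wang} with $C_1=C_1(n,p)$. The function $z=u+t-\phi$ solves $z_t=F(D^2z,x)$ and $|z|\leq C\mu$. Theorem \ref{thm-Wang} and interpolation show that $D^2z$ is as small as we wish in $Q_1$ when $\mu$ is small.
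\end{proof}

Let $O\subset\R^n$ be open and convex, and let $g$ be positive and continuous. We call a continuous function $u$ on $O\times(-\infty,0)$, convex in $x$, a \emph{viscosity solution} of (\ref{eq-g}) if for every $C^2$ function $\chi$:
\begin{itemize}
\item $-\chi_t(\det D^2\chi)^p\geq g$ at each local maximum of $u-\chi$;
\item $-\chi_t(\det D^2\chi)^p\leq g$ at each local minimum of $u-\chi$ at which $D^2\chi>0$.
\end{itemize}
As usual, this property holds for smooth convex solutions and is preserved under locally uniform convergence of $u$ and $g$.

\begin{lemma}[Strong Comparison]\label{lem-strong}
Let $u$ be a viscosity solution in $O\times(-\infty,0)$, and let $\psi\in C^2(O)$ be convex with $(\det D^2\psi)^p=g$. Suppose that $u+t-\psi$ does not change sign and vanishes at $(x_0,t_0)$. Then $u=\psi-t$ in $O\times(-\infty,t_0]$.
\end{lemma}

\begin{proof}
Let $z=|u+t-\psi|$, and suppose that $z(x_1,t_1)>0$ with $t_1<t_0$. Let $\gamma$ be the affine path with $\gamma(t_1)=x_1$ and $\gamma(t_0)=x_0$. Choose $r>0$ and $t_2\in(t_0,0)$ such that the cylinder
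\[
\mathcal{C}=\{|x-\gamma(t)|\leq r,\ t_1\leq t\leq t_2\}
\]
lies in $O\times(-\infty,0)$ and $z>0$ on its bottom. We use $\psi-t\pm\zeta$ as test functions and apply the mean value theorem. This gives $\kappa,\lambda_0,\lambda_1>0$ such that, at every interior local minimum of $z-\zeta$ in $\mathcal{C}$ with $|D^2\zeta|\leq\kappa$,
\begin{equation}\label{super}
\zeta_t\geq a^{ik}\zeta_{ik}\quad\text{for some matrix }\lambda_0I\leq(a^{ik})\leq\lambda_1I.
\end{equation}

Let $q=r^2-|x-\gamma(t)|^2$ and $\zeta=be^{-\beta(t-t_1)}q^2$. For every matrix as in (\ref{super}),
\[
a^{ik}\zeta_{ik}-\zeta_t\geq be^{-\beta(t-t_1)}\big(\beta q^2-Cq+8\lambda_0r^2\big)>0\quad\text{in }\mathcal{C},
\]
provided $\beta$ is large. Take $b>0$ so small that $|D^2\zeta|\leq\kappa$ in $\mathcal{C}$ and $\zeta\leq z$ on the bottom. By (\ref{super}), for $\epsilon>0$ the function $z-\zeta+\epsilon/(t_2-t)$ has no negative minimum in $\mathcal{C}$. Letting $\epsilon\to0$ gives $z(x_0,t_0)\geq\zeta(x_0,t_0)>0$, a contradiction.
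\end{proof}

\section{Convergence of Hessian near the Maximal Speed}\label{sec-Hessian}

In this section, we show that a bound on the oscillation of the Hessian improves by itself around a point where the speed is almost maximal. The matrix $A$ below records the change of variables by which the solution was normalized.

\begin{proposition}\label{prop-improve}
Let $0<\delta\leq\frac12$ and $L>0$. There exists $\Lambda=\Lambda(n,p,L,\delta)\geq5$ with the following property. Let $u$ be an admissible solution of (\ref{eq-g}) in $\Omega\times[-\Lambda,0]$, where $\overline{B_1}\subset\Omega$, with
\[
u=0,\quad Du=0,\quad D^2u=I,\quad\rho=1\quad\text{at }(0,0),
\]
and let $A$ be an $n\times n$ matrix. Assume that
\begin{equation}\label{delta-close}
|D^2u-I|\leq\delta\ \text{ in }\overline{Q_1},\qquad|A|\leq\delta,
\end{equation}
and that on the set $Z=\{(x,t)\in\Omega\times[-\Lambda,0]:|x|\leq\Lambda,\ |Du|\leq\Lambda\}$ we have
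\begin{equation}\label{on-Z}
\rho\leq1+\frac1\Lambda,\qquad|Ax|\leq2,\qquad|\log g|\leq2L,\qquad|D^k\log g|\leq L|A|^k\quad(k=1,2,3).
\end{equation}
Then (\ref{delta-close}) holds with $\delta/2$ in place of $\delta$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $u_j,g_j,A_j$ with $\Lambda=j\geq5$. We denote the corresponding speeds and sets by $\rho_j$ and $Z_j$. Note that $g_j(0)=1$ and $u_j(x,t)\geq u_j(x,0)\geq0$. We pass to subsequences without comment.

\medskip
\textit{Step 1: Compactness by Legendre transform}

Let $v_j=(u_j+\frac12|x|^2)^*$ and $x_j(t)=Dv_j(0,t)$. Then $Du_j(x_j(t),t)=-x_j(t)$, $v_j(0,0)=0$, and
\[
-v_j(0,t)=u_j(x_j(t),t)+\tfrac12|x_j(t)|^2\geq\tfrac12|x_j(t)|^2.
\]
As long as $|x_j(t)|\leq j$, (\ref{Lewy}) and (\ref{on-Z}) give $\partial_tv_j(0,t)\leq2$. Since $4j<j^2$, a continuity argument shows that $|x_j(t)|^2\leq4|t|$ on $[-j,0]$. By (\ref{Lewy}),
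\[
|Dv_j(y,t)|\leq|y|+2\sqrt{|t|}.
\]
Hence, for $(y,t)$ in a fixed compact set and $j$ large, the point $(Dv_j(y,t),t)$ belongs to $Z_j$, and so $0<\partial_tv_j\leq1+\frac1j$. Thus $v_j$ converges locally uniformly in $\R^n\times(-\infty,0]$ to a function $v$ with $0\leq v_t\leq1$.

It follows that, for each $t$, $u_j(\cdot,t)$ epi-converges to the convex function $u=v^*-\frac12|x|^2$, and $w_j=u_j^*$ epi-converges to $w=u^*$. The limits may take the value $+\infty$. For $t\leq s\leq0$ they satisfy
\begin{equation}\label{Lip-time}
u(\cdot,s)\leq u(\cdot,t)\leq u(\cdot,s)+s-t,\qquad w(\cdot,t)\leq w(\cdot,s)\leq w(\cdot,t)+s-t.
\end{equation}
In particular, the interiors $E$ and $E'$ of their domains do not depend on $t$, and $B_1\subset E$ by (\ref{delta-close}). Since $u_j$ and $w_j$ are monotone in $t$, they converge locally uniformly in $E\times(-\infty,0]$ and $E'\times(-\infty,0]$ respectively. By convexity their gradients are locally bounded there.

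Consequently, each compact subset of $E\times(-\infty,0]$ lies in $Z_j$ for large $j$. By (\ref{on-Z}), $g_j$ converges locally uniformly in $E$ to a locally Lipschitz function $g$ with $|\log g|\leq2L$, and $u$ is a viscosity solution of (\ref{eq-g}) in $E\times(-\infty,0)$.

Similarly, for $(\xi,t)$ in a compact subset of $E'\times(-\infty,0]$ and $j$ large, we have $(Dw_j(\xi,t),t)\in Z_j$. By (\ref{dual}), in the limit
\begin{equation}\label{dual-sub}
\chi_t\leq e^{2L}(\det D^2\chi)^p
\end{equation}
whenever $\chi\in C^2$ and $w-\chi$ has a local maximum in $E'\times(-\infty,0)$.

\medskip
\textit{Step 2: The limit translates over $B_1$}

For large $j$, the function $1+\frac1j-\rho_j$ is nonnegative on any given compact subset of $Q_1$. It solves the linear equation (\ref{linearized}), which is uniformly parabolic there, and it equals $\frac1j$ at $(0,0)$. By the Harnack inequality, $\rho_j\to1$ locally uniformly in $B_1\times(-1,0)$. Therefore $u=\phi-t$ in $Q_1$, where $\phi=u(\cdot,0)$.

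The function $\phi$ solves $\det D^2\phi=g^{1/p}$ in $B_1$ and is uniformly convex by (\ref{delta-close}). Hence $\phi\in C^2(B_1)$. By (\ref{Lip-time}) we have $u\leq\phi-t$ for all $t\leq0$, so Lemma \ref{lem-strong} gives
\begin{equation}\label{translate}
u=\phi-t\quad\text{in}\quad B_1\times(-\infty,0].
\end{equation}

\medskip
\textit{Step 3: The limit as $t\to-\infty$ is finite everywhere}

By (\ref{Lip-time}), the convex functions $u(\cdot,t)+t$ decrease as $t\to-\infty$. By (\ref{translate}), they all equal $\phi$ in $B_1$, where $\phi\geq\frac14|x|^2$. Hence they are at least $\frac14|x|$ outside $B_1$. Let $U$ be the lower semicontinuous envelope of their limit. Then $U\geq0$, $U(0)=0$, the sublevel sets of $U$ are bounded, and the interior of $\dom U$ is $E$. Its Legendre transform is the increasing limit
\[
U^*=\lim_{t\to-\infty}\big(w(\cdot,t)-t\big).
\]

As $s\to-\infty$, the solutions $u(x,t+s)+s$ converge locally uniformly to $U(x)-t$ in $E\times(-\infty,0)$. Thus
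\begin{equation}\label{MA-U}
\det D^2U=g^{1/p}\quad\text{in }E.
\end{equation}
Likewise $w(\xi,t+s)-s\to U^*(\xi)+t$ locally uniformly over the interior of $\dom U^*$, which is contained in $E'$. So $U^*+t$ has the property (\ref{dual-sub}). Let $\xi$ be an interior point at which $U^*$ is twice differentiable. As test function we take the second order Taylor polynomial of $U^*$ at $\xi$ plus $\epsilon|\cdot-\xi|^2+t$. Letting $\epsilon\to0$, we get
\[
\det D^2U^*(\xi)\geq e^{-2L/p}.
\]
By Alexandrov's theorem this holds almost everywhere. Lemma \ref{lem-entire} now yields $E=\R^n$.

\medskip
\textit{Step 4: Strip argument and conclusion}

Since $E=\R^n$, for each $x\in\R^n$ we have $(x,0)\in Z_j$, and hence $|A_jx|\leq2$, for large $j$. A nonzero limit of $A_j$ would therefore confine $\R^n$ to a strip. So $A_j\to0$, and $g_j\to1$ in $C^3_{loc}(\R^n)$ by (\ref{on-Z}).

By (\ref{MA-U}) and the J\"orgens-Calabi-Pogorelov theorem, $U$ is a quadratic form with $\det D^2U=1$. We have $u+t\geq U$, with equality over $B_1$. By Lemma \ref{lem-strong} and (\ref{Lip-time}), $u=U-t$ in $\R^n\times(-\infty,0]$.

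Thus $u_j\to U-t$ locally uniformly, up to and including $t=0$. We apply Lemma \ref{lem-flat} after a fixed linear change of variables and a fixed parabolic dilation. It gives $D^2u_j\to D^2U$ uniformly in $\overline{Q_1}$, and evaluation at $(0,0)$ shows that $D^2U=I$. Hence $u_j$ and $A_j$ satisfy (\ref{delta-close}) with $\delta/2$ for large $j$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-Holder}}\label{sec-Holder}

In this section, we derive an alternative from Proposition \ref{prop-improve} and iterate it.

\begin{lemma}\label{lem-alternative}
There exist $\varepsilon,\theta,\alpha_0\in(0,1)$ and $C$, depending only on $n,p,L$, such that under the hypotheses of Theorem \ref{thm-Holder} one of the following holds:
\begin{enumerate}
\item[(a)] $\rho\leq(1-\varepsilon)M$ in $N_\theta(M,T)$;
\item[(b)] $|\rho-\rho(x_0,0)|\leq CM\sigma^{\alpha_0}$ in $N_\sigma(M,T)$ for all $0<\sigma\leq1$.
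\end{enumerate}
\end{lemma}

\begin{proof}
Dilations of $x$, $t$ and $u$ multiply the right hand side of (\ref{eq-g}) by a constant and preserve the hypotheses. So we may assume that $M=T=\varrho=1$, $x_0=0$, $u(0,0)=0$ and $Du(0,0)=0$. We write $N_\sigma=N_\sigma(1,1)$. Since $\{0\}\times[-1,0]\subset N_1$,
\begin{equation}\label{basic}
u\geq0,\qquad u(0,t)\leq|t|.
\end{equation}
Let $\delta\leq2^{-13}$ be a small constant depending on $n,p,L$, to be fixed in Steps 2 and 3. Take $\Lambda$ from Proposition \ref{prop-improve} and set
\[
\varepsilon=\frac1{\Lambda+1},\qquad\tau_0=\frac1{4\Lambda^2},\qquad\theta=\delta\tau_0.
\]

Suppose that (a) fails, so that $\rho_1:=\rho(x_1,t_1)>1-\varepsilon$ at some $(x_1,t_1)\in N_\theta$. Let $\xi_1=Du(x_1,t_1)$. For $0<\tau\leq\tau_0$ put
\[
h=\rho_1\tau,\qquad A=\sqrt h\,\big(D^2u(x_1,t_1)\big)^{-1/2},
\]
\[
\tu(y,s)=\frac1h\big(u(x_1+Ay,t_1+\tau s)-u(x_1,t_1)-\xi_1\cdot Ay\big).
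\]
Then $\tau/2\leq h\leq\tau$. The function $\tu$ is an admissible solution with right hand side $\widetilde g(y)=g(x_1+Ay)/g(x_1)$ and speed $\rho/\rho_1$, and it is normalized at the origin as in Proposition \ref{prop-improve}. The point $(x,t)=(0,0)$ has the new coordinates $y_0=-A^{-1}x_1$ and $s_0=|t_1|/\tau$.

\medskip
\textit{Step 1: The pair $\tu,A$ satisfies (\ref{delta-close}) for $\tau=\tau_0$}

Suppose that (\ref{delta-close}) holds for some $\tau\leq\tau_0$. We verify (\ref{on-Z}). By convexity and (\ref{basic}), $u(x_1,t_1)\leq u(0,t_1)+x_1\cdot\xi_1\leq2\theta$. For $|y|\leq1$ we have $\tu(y,0)\leq1$, and so
\[
0\leq u(x_1+Ay,t_1)\leq2\theta+A\xi_1\cdot y+h.
\]
Hence $|A\xi_1|\leq2\theta+h$. Also $\tu(y,0)\geq\frac14(|y|-1)$ for all $y$, while
\[
h\,\tu(y_0,0)=u(0,t_1)-u(x_1,t_1)+x_1\cdot\xi_1\leq2\theta.
\]
Hence $h|y_0|\leq8\theta+h$.

Now let $-\Lambda\leq s\leq s_0$ and $|y|\leq\Lambda$, and suppose that $\eta=D\tu(y,s)$ satisfies $|\eta|\leq\Lambda$. The corresponding point $(x,t)$ has $t\geq-\theta-\Lambda\tau_0\geq-1$, and
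\begin{align*}
x\cdot Du(x,t)&=x_1\cdot\xi_1+A\xi_1\cdot y-hy_0\cdot\eta+hy\cdot\eta\\
&\leq\theta+\Lambda(10\theta+2h)+\Lambda^2h\leq4\Lambda^2\tau_0=1.
\end{align*}
Thus $(x,t)\in N_1$. We have shown that
\begin{equation}\label{engulf}
x_1+Ay\in B\ \text{ and }\ -\tu_s\leq\frac1{1-\varepsilon}=1+\frac1\Lambda\quad\text{if }\ |y|,|D\tu|\leq\Lambda,\ \ -\Lambda\leq s\leq s_0.
\end{equation}
Since $x_1\in B$ and $B$ has radius $1$, all the conditions in (\ref{on-Z}) follow. By Proposition \ref{prop-improve}, (\ref{delta-close}) holds with $\delta/2$.

Condition (\ref{delta-close}), together with the inclusion $x_1+A\overline{B_1}\subset\Omega$, holds for small $\tau$. Both pass to increasing limits of $\tau$, because the Hessian bound keeps $Du(\cdot,t_1)$ bounded on the ellipsoid, which therefore cannot reach $\partial\Omega$. By the improvement just proved, both persist under a small increase of $\tau<\tau_0$. So they hold for $\tau=\tau_0$. We fix this value from now on; then $0\leq s_0\leq\delta$.

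\medskip
\textit{Step 2: Regularity up to the time $s_0$}

By (\ref{engulf}) at $s=0$, we have $x_1+AB_1\subset B$, and so $\|\widetilde g-1\|_{C^3(B_1)}\leq C\delta$ with $C=C(n,p,L)$. The equation and (\ref{delta-close}) then give $|\tu_s+1|\leq C\delta$ in $Q_1$.

Let $|y|\leq\frac12$ and $0\leq s\leq s_0$. Since $\tu(\cdot,s)\leq\tu(\cdot,0)\leq1$ in $B_1$, convexity gives $|D\tu(y,s)|\leq4$ as long as $\tu(y,s)\geq-1$. In that case $-\tu_s(y,s)\leq2$ by (\ref{engulf}). As $\tu(y,0)\geq0$ and $s_0\leq\delta$, these bounds hold up to $s=s_0$. Therefore, for small $\delta$,
\begin{equation}\label{close}
0<-\tu_s\leq2,\qquad\big|\tu-\tfrac12|y|^2+s\big|\leq C\delta\qquad\text{in }B_{1/2}\times[-1,s_0],
\end{equation}
again with $C=C(n,p,L)$. We take $\delta$ so small that Lemma \ref{lem-flat}, translated and rescaled, gives
\begin{equation}\label{regular}
|D^2\tu-I|\leq\tfrac12\quad\text{in }B_{1/4}\times(s_0-\tfrac1{16},s_0].
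\end{equation}
By (\ref{linearized}) and the Krylov-Safonov estimate, $\tu_s$ is H\"older continuous in $B_{1/8}\times(s_0-\frac1{64},s_0]$, with exponent and norm depending only on $n,p,L$.

\medskip
\textit{Step 3: Location of $N_\sigma$}

Let $\eta_0=D\tu(y_0,s_0)=-A\xi_1/h$. By convexity,
\[
\tu(y_0,s_0)-\tu(0,s_0)\leq y_0\cdot\eta_0=\frac{x_1\cdot\xi_1}h\leq2\delta.
\]
If $|y_0|\geq\frac1{16}$, then (\ref{close}) and convexity show that the left hand side is at least $\frac1{512}-2C\delta$. For small $\delta$ this is impossible, so $|y_0|<\frac1{16}$.

Let $(y,s)$ correspond to a point of $N_\sigma$ with $\sigma\leq\theta$. Then $0\leq s_0-s\leq\sigma/\tau_0\leq\delta$. Using convexity, the monotonicity in $s$, (\ref{close}) and (\ref{regular}), we find
\begin{align*}
\frac{2\sigma}{\tau_0}&\geq(y-y_0)\cdot(D\tu(y,s)-\eta_0)\geq\tu(y,s)-\tu(y_0,s)-\eta_0\cdot(y-y_0)\\
&\geq\tu(y,s_0)-\tu(y_0,s_0)-\eta_0\cdot(y-y_0)-\frac{2\sigma}{\tau_0}\geq\frac14\min\Big\{|y-y_0|,\frac18\Big\}^2-\frac{2\sigma}{\tau_0}.
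\end{align*}
Hence $|y-y_0|\leq4\sqrt{\sigma/\tau_0}<\frac1{16}$. The H\"older estimate of Step 2 now gives (b) for $\sigma\leq\theta$. For $\sigma>\theta$, (b) follows from $0<\rho\leq1$ after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Holder}]
Let $\vartheta=\theta(1-\varepsilon)$, and choose $\alpha\in(0,\alpha_0]$ with $1-\varepsilon\leq\vartheta^\alpha$. Put $M_i=(1-\varepsilon)^iM$ and $T_i=\theta^iT$. By (\ref{def-N}),
\[
N_1(M_{i+1},T_{i+1})\subset N_\theta(M_i,T_i),\qquad N_\sigma(M,T)\subset N_{\sigma/\vartheta^i}(M_i,T_i)\quad\text{for }\sigma\leq\vartheta^i.
\]
We apply Lemma \ref{lem-alternative} to $(M_i,T_i)$ for $i=0,1,2,\dots$ until (b) occurs, say at $i=k$, where $k=\infty$ is allowed. Then $\rho\leq M_i\leq M\vartheta^{i\alpha}$ in $N_1(M_i,T_i)$ for all $i\leq k$.

If $\vartheta^{i+1}<\sigma\leq\vartheta^i$ with $i<k$, then $|\rho-\rho(x_0,0)|\leq M_i\leq\vartheta^{-\alpha}M\sigma^\alpha$ in $N_\sigma(M,T)$. If $k<\infty$ and $\sigma\leq\vartheta^k$, then (b) gives
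\[
|\rho-\rho(x_0,0)|\leq CM_k(\sigma/\vartheta^k)^{\alpha}\leq CM\sigma^\alpha\quad\text{in }N_\sigma(M,T).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm-Liouville} and \ref{thm-exterior}}\label{sec-Liouville}

In this section, we apply Theorem \ref{thm-Holder} at large scales with $g\equiv1$. Let $\alpha=\alpha(n,p)$ be its exponent for $L=1$, and set $\varepsilon_0=\alpha/5$.

\begin{proof}[Proof of Theorem \ref{thm-Liouville}]
To treat both equations together, we denote the given solution by $f(z,t)$. After subtracting an affine function of $z$, we have $f(0,0)=0$ and $Df(0,0)=0$. Then $f(z,0)\geq c|z|-C$. In this proof the constants may depend on $f$, but not on $T$.

If $f$ solves (\ref{eq-u}), let $u=f$. If $f$ solves (\ref{eq-w}), let $u=f^*$. In the second case, the interior $\Omega$ of $\dom u(\cdot,t)$ consists of the points $x$ for which $f(z,t)-x\cdot z$ grows at least linearly in $|z|$. It does not depend on $t$, because $f(z,t)-f(z,0)=o(|z|)$ by (\ref{growth}). By \cite[Theorem 26.5]{Rock}, $u$ is then an admissible solution of (\ref{eq-u}) in $\Omega\times(-\infty,0]$.

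In both cases $\rho=|f_t|$ at corresponding points. With $x_0=0$, the set $N_\sigma(M,T)$ corresponds to
\[
\{(z,t):-\sigma T\leq t\leq0,\ z\cdot Df(z,t)\leq\sigma MT\}.
\]
Let $T\geq1$ and $M=T^{\alpha/2}$. On $N_1(M,T)$, convexity and (\ref{growth}) give $f(z,t)\leq f(0,t)+MT\leq CT^2$, and hence
\[
c|z|-C\leq f(z,0)\leq CT^2+CT(|z|+T)^{\varepsilon_0}.
\]
Since $\varepsilon_0<\frac12$, it follows that $|z|\leq CT^2$. So $N_1(M,T)$ is bounded, and on it $\rho\leq CT^{2\varepsilon_0}\leq M$ for large $T$.

A fixed point $(z,t)$ belongs to $N_\sigma(M,T)$ with $\sigma=C(z,t)/T$. By Theorem \ref{thm-Holder},
\[
|f_t(z,t)-f_t(0,0)|\leq C(z,t)\,T^{\alpha/2-\alpha}\to0\quad\text{as }T\to\infty.
\]
Thus $f_t$ is constant. Then $\det D^2f(\cdot,0)$ is a positive constant, and $f(\cdot,0)$ is quadratic by the J\"orgens-Calabi-Pogorelov theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exterior}]
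Choose $T_0>0$ such that the compact set lies in $\{t>-T_0\}$. By Theorem \ref{thm-Liouville}, $u=P(x)+ct$ for $t\leq-T_0$. Since $u_t$ is bounded, $z=u-P-ct$ is bounded for large $|x|$ and all $t\leq0$. After an affine normalization and a dilation of $t$, we may assume that $P=\frac12|x|^2$ and $c=-1$.

For large $|x_1|$ and $r=|x_1|/4$, we apply Lemma \ref{lem-flat} to the solution $\frac12|y|^2-s+r^{-2}z(x_1+ry,r^2s)$. It gives $R$ such that $|D^2u-I|\leq\frac12$ for $|x|\geq R$ and $t\leq0$. By the mean value theorem, in this region
\[
z_t=a^{ik}z_{ik},\qquad0<(a^{ik})\leq\lambda_1I.
\]
For a unit vector $e$ and $\beta>0$, the function $\exp\big(\lambda_1\beta^2(t+T_0)-\beta(e\cdot x-R)\big)$ is a supersolution in $\{e\cdot x>R\}\times(-T_0,0]$, and it is at least $1$ on $\{e\cdot x=R\}$. The maximum principle for bounded solutions, with $e=x/|x|$, yields
\[
|z(x,t)|\leq C\exp\big(\lambda_1\beta^2T_0-\beta(|x|-R)\big).
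\]
The choice $\beta=(|x|-R)/(2\lambda_1T_0)$ completes the proof.
\end{proof}

\section{Estimates for Gauss Curvature Flow}\label{sec-GCF}

In this section, we write (\ref{GCF}) in the form (\ref{eq-g}) by means of the support function. The required upper bound for the speed is the following known estimate.

\begin{theorem}[Tso's Estimate, \cite{Tso,Chow,Andrews2}]\label{thm-Tso}
Under the hypotheses of Theorem \ref{thm-GCF}, $K^p\leq S_0$ for $t\in[t_0/2,T]$, where $S_0=S_0(n,p,r,R,t_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-GCF}]
Write $S=K^p$, $S'=(K')^p$ and $\omega=|X-X'||\nu-\nu'|+|t-t'|$. We may assume that $t'\leq t$ and, by Theorem \ref{thm-Tso}, that $\omega>0$ is small.

Rotate so that $X=(0,-d)\in\R^n\times\R$, where $r\leq d\leq R$, and define
\[
u(x,s)=\max_{Y\in\mathcal{K}_{t+s}}Y\cdot(x,-1),\qquad x\in\R^n,\quad-t_0/2\leq s\leq0.
\]
Let $\langle x\rangle=\sqrt{1+|x|^2}$. Then $Du(x,s)$ consists of the first $n$ coordinates of the point of $\partial\mathcal{K}_{t+s}$ with normal $(x,-1)/\langle x\rangle$. With $K$ evaluated at that point,
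\[
-u_s=\langle x\rangle K^p,\qquad\det D^2u=\langle x\rangle^{-n-2}K^{-1},\qquad r\langle x\rangle\leq u\leq R\langle x\rangle.
\]
So $u$ is an admissible solution of (\ref{eq-g}) with $\Omega=\R^n$ and $g=\langle x\rangle^{1-p(n+2)}$.

Since $X\cdot\nu\geq r$, we have $\nu=(x_0,-1)/\langle x_0\rangle$ with $\langle x_0\rangle=d/(X\cdot\nu)\leq R/r$, and $Du(x_0,0)=0$. Set
\[
\varrho=\frac{2R^2}{r^2},\qquad M=\varrho S_0,\qquad T_1=\min\Big\{\frac{t_0}2,\frac RM\Big\}.
\]
On $N_1(M,T_1)$, convexity gives $r\langle x\rangle\leq u(x,s)\leq u(x_0,s)+MT_1\leq2R^2/r$. Hence $\langle x\rangle\leq\varrho$ and $-u_s\leq M$ there. Theorem \ref{thm-Holder} applies with $B=B_\varrho$ and $L=L(n,p,R/r)$.

Next we locate the second point. From $X\cdot\nu\geq r$ and $X'\cdot\nu'\geq r$ we get
\[
X\cdot\nu'\geq r-\min\{R|\nu-\nu'|,|X-X'|\}\geq r-\sqrt{R\omega}\geq\frac r2.
\]
Thus $\nu'=(x',-1)/\langle x'\rangle$ with $\langle x'\rangle=d/(X\cdot\nu')\leq2R/r$. It follows that $|x'-x_0|\leq C|\nu-\nu'|$. Also $|Du(x',t'-t)|\leq|X-X'|$. So $(x',t'-t)\in N_{C\omega}(M,T_1)$, and Theorem \ref{thm-Holder} gives $|\langle x_0\rangle S-\langle x'\rangle S'|\leq C\omega^\alpha$. Multiplying by $(X\cdot\nu)(X\cdot\nu')/d$, we obtain
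\[
|X\cdot(S\nu'-S'\nu)|\leq C\omega^\alpha.
\]

We may repeat this argument with the origin moved to any $a\in B_{r/2}$ and with the radii $r/2$ and $2R$. After adjusting $\alpha$ and $C$, this gives $|(X-a)\cdot(S\nu'-S'\nu)|\leq C\omega^\alpha$ for all such $a$. Subtracting the case $a=0$, we find $|S\nu'-S'\nu|\leq C\omega^\alpha$. Since $\nu$ and $\nu'$ are unit vectors, $|S\nu-S'\nu'|=|S\nu'-S'\nu|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-GCF}]
Let $\mathcal{K}^j_t$ be the approximating smooth flows, with curvatures $K_j$ and support functions $H_j$. They increase with $j$ and decrease with $t$. So, after a translation, $B_r\subset\mathcal{K}_t^j\subset B_R$ for $t\in[0,T]$ and all large $j$, with fixed $r,R$. By Theorems \ref{thm-GCF} and \ref{thm-Tso}, the functions $\partial_tH_j=-K_j^p$ are bounded in $C^\alpha(\mathbb{S}^n\times[t_0,T])$. The first assertion follows from the Arzel\`a-Ascoli theorem.

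The same theorems show that the $K_j$ are uniformly bounded and uniformly H\"older continuous as functions of $(X,t)$. Extend them to $\R^{n+1}\times[t_0,T]$ with the same bounds, and let $K$ be a locally uniform limit of a subsequence. The Gauss curvature measure of $\mathcal{K}_t^j$ is $K_j(\cdot,t)$ times the area measure on $\partial\mathcal{K}^j_t$. Both are curvature measures, and these converge weakly under Hausdorff convergence of convex bodies \cite[Section 4.2]{Schneider}. Hence $K(\cdot,t)$ is the required density for $\mathcal{K}_t$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABL} N. An, J. Bao, and Z. Liu. Entire solutions to the parabolic Monge-Amp\`ere equation with unbounded nonlinear growth in time. {\em Nonlinear Anal.}, 239, 2024.

\bibitem{Andrews1} B. Andrews. Gauss curvature flow: the fate of the rolling stones. {\em Invent. Math.}, 138:151--161, 1999.

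\bibitem{Andrews2} B. Andrews. Motion of hypersurfaces by Gauss curvature. {\em Pacific J. Math.}, 195:1--34, 2000.

\bibitem{BL} J. Bao and Z. Liu. Asymptotic behavior at infinity of solutions of Lagrangian mean curvature equations. arXiv preprint, January 2020.

\bibitem{Caffarelli1} L. A. Caffarelli. Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation. {\em Ann. of Math. (2)}, 131:135--150, 1990.

\bibitem{Caffarelli2} L. A. Caffarelli. Some regularity properties of solutions of Monge Amp\`ere equation. {\em Comm. Pure Appl. Math.}, 44:965--969, 1991.

\bibitem{CF} L. A. Caffarelli and A. Friedman. Regularity of the free boundary of a gas flow in an $n$-dimensional porous medium. {\em Indiana Univ. Math. J.}, 29:361--391, 1980.

\bibitem{CL} L. A. Caffarelli and Y. Y. Li. An extension to a theorem of J\"orgens, Calabi, and Pogorelov. {\em Comm. Pure Appl. Math.}, 56:549--583, 2003.

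\bibitem{Calabi} E. Calabi. Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens. {\em Michigan Math. J.}, 5:105--126, 1958.

\bibitem{Chow} B. Chow. Deforming convex hypersurfaces by the $n$th root of the Gaussian curvature. {\em J. Differential Geom.}, 22:117--138, 1985.

\bibitem{DH} P. Daskalopoulos and R. Hamilton. The free boundary in the Gauss curvature flow with flat sides. {\em J. Reine Angew. Math.}, 510:187--227, 1999.

\bibitem{DL} P. Daskalopoulos and K.-A. Lee. Worn stones with flat sides all time regularity of the interface. {\em Invent. Math.}, 156:445--493, 2004.

\bibitem{DS} P. Daskalopoulos and O. Savin. $C^{1,\alpha}$ regularity of solutions to parabolic Monge-Amp\`ere equations. {\em Amer. J. Math.}, 134:1051--1087, 2012.

\bibitem{DiB} E. DiBenedetto. {\em Degenerate parabolic equations}. Springer, New York, 1993.

\bibitem{Gutierrez} C. E. Guti\'errez. {\em The Monge-Amp\`ere equation}. Birkh\"auser, Boston, 2001.

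\bibitem{GH} C. E. Guti\'errez and Q. Huang. A generalization of a theorem by Calabi to the parabolic Monge-Amp\`ere equation. {\em Indiana Univ. Math. J.}, 47:1459--1480, 1998.

\bibitem{Hamilton} R. Hamilton. Worn stones with flat sides. In {\em A tribute to Ilya Bakelman}, Discourses Math. Appl. 3, pages 69--78, 1994.

\bibitem{HWZ} G. Huang, X.-J. Wang, and Y. Zhou. Long time regularity of the $p$-Gauss curvature flow with flat side. arXiv preprint, 2024.

\bibitem{Jorgens} K. J\"orgens. \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$. {\em Math. Ann.}, 127:130--134, 1954.

\bibitem{KS} N. V. Krylov and M. V. Safonov. A property of the solutions of parabolic equations with measurable coefficients. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem{LLY} D. Li, Z. Li, and Y. Yuan. A Bernstein problem for special Lagrangian equations in exterior domains. {\em Adv. Math.}, 361:106927, 2020.

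\bibitem{MSY} M. McGonagle, C. Song, and Y. Yuan. Hessian estimates for convex solutions to quadratic Hessian equation. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 36:451--454, 2019.

\bibitem{Pogorelov} A. V. Pogorelov. On the improper convex affine hyperspheres. {\em Geometriae Dedicata}, 1:33--46, 1972.

\bibitem{QYZZ} G. Qiu, J. Yan, X. Zhou, and R. Zhu. Rigidity for semiconvex entire solutions of Hessian quotient equations. arXiv:2611.31992, 2026.

\bibitem{Rock} R. T. Rockafellar. {\em Convex analysis}. Princeton University Press, 1970.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. {\em Variational analysis}. Springer, Berlin, 1998.

\bibitem{Savin} O. Savin. Small perturbation solutions for elliptic equations. {\em Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{Schneider} R. Schneider. {\em Convex bodies: the Brunn-Minkowski theory}. Cambridge University Press, second edition, 2014.

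\bibitem{Tso} K. Tso. Deforming a hypersurface by its Gauss-Kronecker curvature. {\em Comm. Pure Appl. Math.}, 38:867--882, 1985.

\bibitem{Wang} Y. Wang. Small perturbation solutions for parabolic equations. {\em Indiana Univ. Math. J.}, 62:671--697, 2013.

\bibitem{XB} J. Xiong and J. Bao. On J\"orgens, Calabi, and Pogorelov type theorem and isolated singularities of parabolic Monge-Amp\`ere equations. {\em J. Differential Equations}, 250:367--385, 2011.

\bibitem{ZB} W. Zhang and J. Bao. A Calabi theorem for solutions to the parabolic Monge-Amp\`ere equation with periodic data. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1143--1173, 2018.

\bibitem{ZBW} W. Zhang, J. Bao, and B. Wang. An extension of J\"orgens-Calabi-Pogorelov theorem to parabolic Monge-Amp\`ere equation. {\em Calc. Var. Partial Differential Equations}, 57:Art. 90, 2018.

\end{thebibliography}

\end{document}
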